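\documentclass[11pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cE}{\EuScript{E}}
\newcommand{\cS}{\EuScript{S}}
\newcommand{\cT}{\EuScript{T}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\R}{{\rm Rot}}
\newcommand{\rv}{{\rm rv}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\MME}{{\rm MME}}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sets of Ground States]{The Possible Sets of Ground States and of their Rotation Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

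\begin{document}

\begin{abstract}
We determine which sets of invariant measures occur as the set of ground states of a continuous potential, for every dynamical system with finite and upper semi-continuous entropy. For expansive systems with specification we also solve the problem for H\"older potentials: the sets that occur are exactly the non-empty compact connected sets of measures of maximal entropy of a subsystem. In particular, a measure is the zero-temperature measure of a H\"older potential if and only if it has maximal entropy on its own support. Finally, for $m$-dimensional potentials with unique equilibrium states at low temperature, we classify the rotation vectors of the ground states in all directions simultaneously. In the plane no uniqueness assumption is needed, and one may prescribe the rotation set together with an arbitrary closed subinterval of each of its edges.
\end{abstract}
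\keywords{Ground states, zero-temperature measures, rotation sets, equilibrium states, specification, Choquet simplex}
\subjclass[2020]{Primary 37D35; Secondary 37B10, 37E45, 46A55}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $f:X\to X$ be a continuous map of a compact metric space and let $\cM$ be the set of its invariant Borel probability measures with the weak$^*$ topology. Throughout the paper we assume that $\htop(f)<\infty$ and that the entropy $h(\mu)=h_\mu(f)$ is upper semi-continuous on $\cM$. For a continuous potential $\varphi$, the measures that maximize $h(\mu)+\int\varphi\,d\mu$ form the set $ES(\varphi)$ of equilibrium states. The limits of sequences $\mu_n\in ES(t_n\varphi)$ with $t_n\to\infty$ form the set $GS(\varphi)$ of \emph{ground states}. When $ES(t\varphi)$ is a singleton for large $t$ and there is only one ground state, it is called the \emph{zero-temperature measure} of $\varphi$. A ground state is a \emph{maximizing measure}, that is, it maximizes $\int\varphi\,d\mu$, and no maximizing measure has larger entropy. These two properties do not determine $GS(\varphi)$, and we ask what other restrictions there are.

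For locally constant potentials on subshifts of finite type the zero-temperature measure exists by a theorem of Br\'emont \cite{Br}; see also the survey \cite{Je2}. Chazottes and Hochman \cite{ChH} found Lipschitz potentials with more than one ground state and observed that $GS(\varphi)$ need not be convex. Coronel and Rivera-Letelier \cite{CR} showed that any two ergodic systems of equal finite entropy occur, up to isomorphism, among the ground states of one Lipschitz potential. Gayral, Sablik and Taati \cite{GST} proved for lattice models that $GS(\varphi)$ is compact and connected. They also realized every compact connected set of measures that satisfies a computability condition, up to an affine homeomorphism, by a finite-range model on $\mathbb Z^2$ constructed for this purpose. For continuous potentials on general systems, Hedges \cite{He} characterized the sets that coincide with $ES(t\varphi)$ for all large $t$.

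Kucherenko and Wolf \cite{KW} studied the question for $m$-dimensional potentials $\Phi\in C(X,\bR^m)$. Let $\rv(\mu)=\int\Phi\,d\mu$ be the rotation vector of $\mu$, let $\R(\Phi)=\rv(\cM)$ be the rotation set, and put $GS(\alpha)=GS(\alpha\cdot\Phi)$ for $\alpha\in S^{m-1}$. For a compact convex set $C\subset\bR^m$ let $F_\alpha(C)$ be the face of $C$ on which $w\mapsto\alpha\cdot w$ is maximal. Their main theorem \cite[Theorem A]{KW} says that $\rv(GS(\alpha))$ is a compact subset of $F_\alpha(\R(\Phi))$ and that ground states maximize entropy over this face. It also says that $\rv(GS(\alpha))$ is connected if for large $t$ the equilibrium states are unique and their rotation vectors depend continuously on $t$. They gave an example in which $\rv(GS(\alpha))$ is a non-trivial segment.

In this paper we replace these necessary conditions by necessary and sufficient ones. The system is given in advance, and we prescribe the ground states themselves, with no change of coordinates.

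\subsection{Statement of the Results}
A \emph{continuum} is a non-empty compact connected set. For sets $A_t$ indexed by real or integer $t\to\infty$ we write $\Acc_t A_t=\bigcap_T\overline{\bigcup_{t\ge T}A_t}$. Thus $GS(\varphi)=\Acc_t ES(t\varphi)$.

A \emph{descent to level $c$} consists of distinct ergodic measures $\nu_1,\nu_2,\dots$ with $h(\nu_j)>c$ and $h(\nu_j)\to c$, together with numbers $c_1>c_2>\dots\to c$, each of which is the entropy of some $\nu_j$. Its \emph{steps} are the finite-dimensional simplices
\[
\Delta_n=\conv\{\nu_j: c_{n+1}\le h(\nu_j)\le c_n\},
\]
and its \emph{limit set} is $\Acc_n\Delta_n$. We call $f$ \emph{entropy-dense} if for every $\mu\in\cM$ there are ergodic measures $\nu_n\to\mu$ with $h(\nu_n)\to h(\mu)$. Systems with specification have this property \cite{EKW,PS}. Our first result needs only the standing assumptions (see Theorems \ref{thm1} and \ref{thm2} in the text).

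\begin{thmA}
A set $K\subset\cM$ equals $GS(\varphi)$ for some continuous $\varphi$ if and only if
\begin{enumerate}
\item[(a)] $K$ lies in a closed face of $\cM$ on which the entropy has a constant value $c$, and
\item[(b)] $K$ is either a closed face or the limit set of a descent to level $c$.
\end{enumerate}
Every such $K$ is a continuum. If $f$ is entropy-dense and $c<\htop(f)$, then every continuum that satisfies {\rm(a)} also satisfies {\rm(b)}.
\end{thmA}

In particular the extra hypotheses in \cite[Theorem A]{KW} are unnecessary, which can also be seen from the argument in \cite{GST}.

Next we turn to regular potentials. We consider expansive systems with specification, equipped with a hyperbolic metric (see Section \ref{sec:spec}). With their usual metrics, transitive subshifts of finite type, transitive expanding maps and basic sets of Axiom A diffeomorphisms belong to this class. A \emph{subsystem} is a non-empty compact set $Y$ with $f(Y)\subset Y$. We write $\cM(Y)$ for its invariant measures and $\MME(Y)$ for its measures of maximal entropy. The following is Theorem \ref{thm3} in the text.

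\begin{thmB}
Let $f$ be expansive with specification. A set $K\subset\cM$ equals $GS(\varphi)$ for some H\"older continuous $\varphi$ if and only if $K$ is a continuum contained in $\MME(Y)$ for some subsystem $Y$.

Given such $K$ and $Y$, one can choose $\varphi$ so that its set of maximizing measures is $\cM(Y)$. Moreover, $\varphi$ can be taken Lipschitz, or $C^\infty$ if $X$ lies in a manifold, or with any prescribed modulus of continuity if $X$ is a subshift.
\end{thmB}

It follows that $\mu$ is the zero-temperature measure of a H\"older potential if and only if $h(\mu)=\htop(\supp\mu)$. It also follows that on the full shift every continuum in $\bR^{m-1}$ is the set $\rv(GS(\alpha))$ of a Lipschitz potential $\Phi:X\to\bR^m$ (Corollaries \ref{cor1} and \ref{cor2}). On subshifts, no rate of decay of the variations short of local constancy restores Br\'emont's theorem or excludes any of the sets $K$ above.

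Finally, we describe the dependence on the direction (see Theorem \ref{thm4}).

\begin{thmC}
Let $f$ be entropy-dense with non-constant entropy map. Let $C\subset\bR^m$ be compact and convex with non-empty interior, and let $L_\alpha\subset\bR^m$ for $\alpha\in S^{m-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\Phi\in C(X,\bR^m)$ such that $\R(\Phi)=C$, $\rv(GS(\alpha))=L_\alpha$ for all $\alpha$, and $v\cdot\Phi$ has a unique equilibrium state whenever $|v|$ is large enough.
\item[(ii)] Each $L_\alpha$ is a continuum in $F_\alpha(C)$, and for every open $U\subset\bR^m$ the set $\{\alpha:L_\alpha\subset U\}$ is a countable union of closed sets.
\end{enumerate}
\end{thmC}

In two cases this gives a classification for all continuous potentials, with no uniqueness assumption (Corollary \ref{cor3}). For $m=2$, every family of continua $L_\alpha\subset F_\alpha(C)$ occurs. For any $m$, a family of points $w(\alpha)\in F_\alpha(C)$ occurs if and only if $\alpha\mapsto w(\alpha)$ is of Baire class one. For $m\ge3$ we do not classify the set-valued families that come from non-unique equilibrium states, and we make no claim about H\"older potentials in Theorem C.

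Several of our tools come from earlier work. The case of a closed face in Theorem A is essentially Hedges's theorem \cite{He}, and our proof extends his use of affine separation. Potentials with a prescribed sequence of phase transitions were constructed on shifts in \cite{KQW}. In Theorem B, necessity is the subordination principle of Bousch \cite{Bou} and Morris \cite{Mo}, and the series of ever smaller penalties along nested subsystems follows the scheme of \cite{CR}. The new ingredient is Proposition \ref{prop1}, which supplies the subsystems. Prescribed pressure functions and entropy spectra were realized by Kucherenko and Quas \cite{KQ} and, using Lazar's selection theorem, by Hou, Lin and Tian \cite{HLT}. Proposition \ref{prop2} is a result of that type, proved here in the form that we need. The new ingredients of Theorem C are Lemmas \ref{lem:tree} and \ref{lem:convex}.

Section 2 collects background material. Theorems A, B and C are proved in Sections 3, 4 and 5 respectively.

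\section{Preliminaries}

We scale the metric $d$ so that $X$ has diameter at most one. We write $\mu(\varphi)=\int\varphi\,d\mu$ and
\[
S_n\varphi=\sum_{j<n}\varphi\circ f^j,\qquad d_n(x,y)=\max_{j<n}d(f^jx,f^jy),\qquad \cE_n(x)=\frac1n\sum_{j<n}\delta_{f^jx},
\]
where $j$ starts at $0$. On probability measures we use the metric $\rho(\mu,\nu)=\sup|\mu(g)-\nu(g)|$, the supremum being over all $1$-Lipschitz functions $g$. It induces the weak$^*$ topology and is bounded by one. The open $\eta$-neighborhood $B(A,\eta)$ of a convex set $A\subset\cM$ is convex.

Any two points of a continuum $K\subset\cM$ are joined by a finite chain in $K$ with arbitrarily small steps. Concatenating such chains we obtain a sequence $\kappa_n\in K$ with $\rho(\kappa_n,\kappa_{n+1})\to0$ and $\Acc_n\{\kappa_n\}=K$. We call it a \emph{tour} of $K$.

\subsection{The simplex of invariant measures}
The set $\cM$ is a metrizable Choquet simplex. We denote the ergodic decomposition of $\mu$ by $\tau_\mu$; recall that $h(\mu)=\int h\,d\tau_\mu$ \cite{Wa}. A \emph{face} of $\cM$ is a non-empty convex set that contains every segment of $\cM$ of which it contains an interior point. We use the following three facts.
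\begin{enumerate}
\item[(S1)] Every closed face $G$ is the zero set of a continuous affine function $e:\cM\to[0,1]$ (see \cite{Al,Je1}). In particular, $\mu\in G$ if and only if $\tau_\mu(G)=1$.
\item[(S2)] Every continuous affine function on $\cM$ has the form $\mu\mapsto\mu(\varphi)$ with $\varphi\in C(X,\bR)$ (see \cite{Je1}).
\item[(S3)] (Lazar \cite[Theorem 3.1 and Corollary 3.4]{La}.) Let $T$ assign to each $\mu\in\cM$ a non-empty closed set $T(\mu)\subset\bR^m$. Suppose that the graph of $T$ is convex and that $T$ is lower semi-continuous, that is, $\{\mu:T(\mu)\cap U\neq\emptyset\}$ is open for every open $U$. Then every continuous affine selection of $T$ on a closed face extends to a continuous affine selection on $\cM$.
\end{enumerate}

\begin{lemma}\label{lem:face}
Let $F$ be a closed face or the empty set, and let $Q\supset F$ be a non-empty compact subset of $\cM$ such that $Q\setminus F$ consists of ergodic measures. Let $a:Q\to\bR^m$ be continuous and zero on $F$. Then $G=\{\mu:\tau_\mu(Q)=1\}$ is a closed face, and $\bar a(\mu)=\int a\,d\tau_\mu$ is continuous and affine on $G$.
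\end{lemma}
\begin{proof}
Since $\mu\mapsto\tau_\mu$ is affine, $G$ is a face and $\bar a$ is affine. Let $\tau$ be a probability measure on $Q$ with barycenter $\mu$. Uniqueness of the ergodic decomposition gives $\tau_\mu=\int\tau_\nu\,d\tau(\nu)$. Here $\tau_\nu$ is carried by $F$ if $\nu\in F$, and is the point mass at $\nu$ otherwise. Hence $\mu\in G$ and $\bar a(\mu)=\int a\,d\tau$. So the continuous barycenter map sends the compact space of probability measures on $Q$ onto $G$, and its composition with $\bar a$ is continuous. Both claims follow.
\end{proof}

\subsection{Equilibrium states at low temperature}
Since $h$ is affine and upper semi-continuous, $ES(\varphi)$ is a closed face on which $h$ is continuous, and the map $\varphi\mapsto ES(\varphi)$ has closed graph. The next lemma is standard.

\begin{lemma}\label{lem:basic}
Let $\varphi\in C(X,\bR)$ and $E_t=ES(t\varphi)$. Let $c$ be the largest entropy of a maximizing measure and let $F$ be the closed face of maximizing measures of entropy $c$. Then
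\begin{enumerate}
\item[(a)] $GS(\varphi)\subset F$, and $\max_{E_t}h\to c$ as $t\to\infty$.
\item[(b)] If $0<s<t$, $\mu\in E_s$ and $\nu\in E_t$, then $h(\mu)\ge h(\nu)$. If equality holds, then $\mu,\nu\in E_s\cap E_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\max_\mu\mu(\varphi)=0$. For $\mu\in E_t$ we have $h(\mu)+t\mu(\varphi)\ge c$, so $h(\mu)\ge c$ and $\mu(\varphi)\ge-\htop(f)/t$. Now (a) follows from upper semi-continuity. Part (b) follows from
\[
s\big(\nu(\varphi)-\mu(\varphi)\big)\le h(\mu)-h(\nu)\le t\big(\nu(\varphi)-\mu(\varphi)\big).\qedhere
\]
\end{proof}

\subsection{Expansivity and specification}\label{sec:spec}
By \emph{expansive} we mean that $f$ is a positively expansive map or an expansive homeomorphism, and that the metric is \emph{hyperbolic}: there are $\epsilon_0,C_0>0$ and $\zeta\in(0,1)$ such that
\begin{equation}\label{hyp}
d_n(x,y)\le\epsilon_0\quad\Longrightarrow\quad d(f^jx,f^jy)\le C_0\zeta^{\min\{j,n-j\}}\ \text{ for }0\le j<n.
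\end{equation}
Every such map admits a compatible hyperbolic metric \cite{Fa,Re}, so this requirement only fixes the meaning of H\"older continuity. By \eqref{hyp} there is a constant $\Gamma$, independent of $n$, such that
\begin{equation}\label{sum}
d_n(x,y)\le\epsilon_0\quad\Longrightarrow\quad\sum_{j<n}d(f^jx,f^jy)\le\Gamma.
\end{equation}

We say that $z$ \emph{$(\epsilon,M)$-traces} a sequence of orbit segments $(x_i,n_i)$ if there are times $0=t_1<t_2<\cdots$ with $d_{n_i}(f^{t_i}z,x_i)\le\epsilon$ for which all \emph{gaps} $t_{i+1}-t_i-n_i$ lie in $\{0,\dots,M\}$. The map $f$ has \emph{specification} if for every $\epsilon>0$ there is $M$ such that every finite sequence of segments is $(\epsilon,M)$-traced by some point. By compactness the same then holds for infinite sequences. For expansive maps with specification, every H\"older potential has a unique equilibrium state \cite{Bow,CT}.

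A set is \emph{$(n,\epsilon)$-separated} if its points are at mutual $d_n$-distance greater than $\epsilon$.

\begin{lemma}\label{lem:count}
Let $f$ be expansive, let $0<6\epsilon\le\epsilon_0$, and let $Z$ be a subsystem.
\begin{enumerate}
\item[(a)] For every $n$, the set $Z$ contains an $(n,3\epsilon)$-separated set with at least $e^{n\htop(Z)}$ points.
\item[(b)] Let $\nu\in\cM(Z)$ be ergodic and $\delta>0$. For all large $n$, the set $\{x\in Z:\rho(\cE_n(x),\nu)<\delta\}$ contains an $(n,3\epsilon)$-separated set with at least $e^{n(h(\nu)-\delta)}$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_n(A,r)$ be the least number of sets of $d_n$-diameter at most $r$ that cover $A$. A maximal $(n,3\epsilon)$-separated subset of $A$ has at least $N_n(A,6\epsilon)$ points. By \eqref{hyp}, two orbits that are $\epsilon_0$-close for $n$ steps are $r$-close at all but a bounded number of initial and final times. Hence $N_n(A,r)\le D(r)N_n(A,6\epsilon)$ with $D(r)$ independent of $n$ and $A$. It follows that the submultiplicative sequence $N_n(Z,6\epsilon)$ has growth rate $\htop(Z)$, which gives (a).

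By Katok's entropy formula (\cite{Ka}, see also \cite{PS}), for small $r$ and all large $n$ we have $N_n(A,r)\ge e^{n(h(\nu)-\delta/2)}$ whenever $\nu(A)\ge1/2$. Together with the ergodic theorem this gives (b).
\end{proof}

\section{Ground states of continuous potentials}

\begin{theorem}\label{thm1}
A set $K\subset\cM$ equals $GS(\varphi)$ for some continuous $\varphi$ if and only if $K$ lies in a closed face $F$ on which $h$ has a constant value $c$, and $K$ is either a closed face or the limit set of a descent to level $c$. Every such $K$ is a continuum.
\end{theorem}

\begin{proof}
Closed faces are continua. Consecutive steps of a descent share a vertex, so its limit set is the intersection of the decreasing continua $\overline{\bigcup_{n\ge N}\Delta_n}$. This proves the last assertion.

\emph{Necessity.} Let $K=GS(\varphi)$ with $\max_\mu\mu(\varphi)=0$, and let $E_t$, $c$ and $F$ be as in Lemma \ref{lem:basic}. Then $K\subset F$. Suppose first that the maximum of $h(\mu)+t_0\mu(\varphi)$ equals $c$ for some $t_0>0$. For $t>t_0$ we get $h(\mu)+t\mu(\varphi)\le c+(t-t_0)\mu(\varphi)$, so $E_t=F$ and $K=F$ is a closed face.

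Otherwise $h>c$ on every $E_t$, and we construct a descent. Fix $N\in\bN$. Since $s\mapsto E_s$ has closed graph, the sets
\[
\{s\in[N,N+1]:E_s\subset B(E_t,1/N)\},\qquad t\in[N,N+1],
\]
form an open cover of $[N,N+1]$. Subdivide $[N,N+1]$ with mesh less than a Lebesgue number of this cover. Add finitely many more points so that the union of the $E_s$ over the subdivision points is $1/N$-dense in $\bigcup_{s\in[N,N+1]}E_s$. Doing this for all $N$ gives $1=t_1<t_2<\dots\to\infty$ with
\begin{equation}\label{grid}
\Acc_kE_{t_k}=K=\Acc_k\conv(E_{t_k}\cup E_{t_{k+1}}).
\end{equation}

The sets $J_k=h(E_{t_k})$ are compact intervals in $(c,\infty)$ that converge to $c$, and $\min J_k\ge\max J_{k+1}$ by Lemma \ref{lem:basic}. By the Krein--Milman theorem there is a finite set $A_k\subset E_{t_k}$ of ergodic measures such that $\conv A_k$ is $1/k$-dense in $E_{t_k}$ and $h(A_k)$ contains the endpoints of $J_k$. Let $(\nu_j)$ enumerate $\bigcup_kA_k$, and let $c_1>c_2>\cdots$ be the endpoints of the intervals $J_k$. This is a descent to level $c$.

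Each $[c_{n+1},c_n]$ equals either $J_k$ or $[\max J_{k+1},\min J_k]$ for some $k$. In both cases a measure $\nu_j$ with entropy in this interval has entropy in $J_k\cup J_{k+1}$, and so belongs to $E_{t_k}\cup E_{t_{k+1}}$ by Lemma \ref{lem:basic}(b). Thus $\Delta_n\subset\conv(E_{t_k}\cup E_{t_{k+1}})$. Conversely, each $\conv A_k$ lies in some $\Delta_n$. In both inclusions $n$ and $k$ tend to infinity together, so \eqref{grid} gives $\Acc_n\Delta_n=K$.

\emph{Sufficiency.} Suppose that $G$ is a closed face, that $g:[0,\infty)\to[0,\infty)$ is continuous, convex and non-decreasing, and that $\bar a\ge g\circ h$ is a continuous affine function on $G$. Let $e$ be as in (S1). The function $g\circ h+e$ is convex and upper semi-continuous, so (S3) applies to $T(\mu)=[g(h(\mu))+e(\mu),\infty)$. By (S2) we obtain a continuous potential $\varphi$ with
\begin{equation}\label{ext}
\mu(\varphi)=-\bar a(\mu)\ \text{ on }G,\qquad \mu(\varphi)\le-g(h(\mu))-e(\mu)\ \text{ on }\cM.
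\end{equation}
If $K$ is a closed face, take $G=K$, $g(y)=\max\{y-c,0\}$ and $\bar a=0$. Then $ES(t\varphi)=K$ for all $t\ge1$.

Now let $K$ be the limit set of a descent. Let $g$ vanish on $[0,c]$, satisfy $g(c_n)=(c_n-c)^2$, and be affine on each $[c_{n+1},c_n]$ and on $[c_2,\infty)$. Its slope $s_n=c_n+c_{n+1}-2c$ on $[c_{n+1},c_n]$ decreases strictly to zero with $n$, so $g$ is convex. Since $\dist(\nu_j,K)\to0$, the set $Q=F\cup\{\nu_j:j\in\bN\}$ is compact, and $a=g\circ h$ is continuous on $Q$ and zero on $F$. Let $G$ and $\bar a$ be given by Lemma \ref{lem:face}. Jensen's inequality gives $\bar a\ge g\circ h$ on $G$, so there is $\varphi$ satisfying \eqref{ext}.

Let $I_t$ be the set of points at which $y-tg(y)$ is maximal. For $n\ge2$ we have $I_t=[c_{n+1},c_n]$ if $t=1/s_n$, and $I_t=\{c_{n+1}\}$ if $1/s_n<t<1/s_{n+1}$. By \eqref{ext},
\[
h(\mu)+t\mu(\varphi)\le\max_y\big(y-tg(y)\big)-te(\mu),
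\]
and the measures $\nu_j$ with $h(\nu_j)\in I_t$ attain the value $\max_y(y-tg(y))$. Any ergodic measure that attains this value lies in $G$ and has entropy in $I_t$, so it is one of these $\nu_j$. Hence $ES(t\varphi)=\Delta_n$ for $t=1/s_n$, and $ES(t\varphi)\subset\Delta_n$ for $1/s_n<t<1/s_{n+1}$. Therefore $GS(\varphi)=K$.
\end{proof}

There is no descent to level $\htop(f)$, so at that level only closed faces occur. Below it, entropy-density removes every restriction except connectedness.

\begin{theorem}\label{thm2}
Let $f$ be entropy-dense, and let $K$ be a continuum in a closed face on which $h$ has a constant value $c<\htop(f)$. Then $K$ is the limit set of a descent to level $c$.
\end{theorem}
\begin{proof}
Let $(\kappa_n)$ be a tour of $K$ and let $\mu_+\in\MME(X)$. For small $s>0$ the measure $(1-s)\kappa_n+s\mu_+$ is close to $\kappa_n$ and has entropy slightly above $c$. So we can inductively choose ergodic $\nu_n\in B(\kappa_n,1/n)$ whose entropies $c_n$ decrease strictly to $c$. The steps of this descent are the segments $[\nu_n,\nu_{n+1}]$, and their limit set is $K$.
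\end{proof}

\section{Ground states of H\"older potentials}

In this section $f$ is expansive with specification. We first approximate a measure of maximal entropy of $Y$ by subsystems that have strictly more entropy than $Y$ and that leave the vicinity of $Y$ only in short and rare bursts. It is essential that the constant $A$ below does not depend on the quality of the approximation.

\begin{proposition}\label{prop1}
Let $Y\ne X$ be a subsystem and $\psi=\dist(\cdot,Y)$. There is a constant $A$ such that for all $\kappa\in\MME(Y)$, $\eta\in(0,1)$ and $N\in\bN$ there is a subsystem $W$ with
\[
\htop(W)>\htop(Y),\qquad\cM(W)\subset B(\kappa,\eta),\qquad S_N\psi\le A\ \text{ on }W.
\]
\end{proposition}

\begin{proof}
Put $c=\htop(Y)$. Fix $x_*\notin Y$ and $\epsilon>0$ with $6\epsilon\le\epsilon_0$ and $\psi(x_*)>3\epsilon$. Let $M$ be given by specification for this $\epsilon$. All tracing below is $(\epsilon,M)$-tracing. Set
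\[
A_1=2\Gamma+2M+1,\qquad A=2(A_1+\Gamma)+M.
\]
Since $\psi\ge0$, we may increase $N$ and assume that $N>(M+1)^2e^{c(2M+1)}$.

\emph{Step 1. The subsystem $V=\{x:S_N\psi(f^kx)\le A_1\text{ for all }k\ge0\}$, which contains $Y$, has entropy greater than $c$.}

Let $\Lambda=\{(M+1)j:N\le j<2N\}$. For $n\in\Lambda$, Lemma \ref{lem:count}(a) gives an $(n,3\epsilon)$-separated set $\Sigma_n\subset Y$ with $|\Sigma_n|\ge e^{cn}$. Let $z$ trace a sequence
\begin{equation}\label{seq}
(y_1,n_1),\ (x_*,1),\ (y_2,n_2),\ (x_*,1),\ \dots\qquad(n_i\in\Lambda,\ y_i\in\Sigma_{n_i}).
\end{equation}
The orbit of $z$ consists of runs of length at least $N$, during which it is $\epsilon$-close to an orbit in $Y$, separated by breaks of length at most $2M+1$. Any $N$ consecutive times meet at most two runs and one break. By \eqref{sum}, $z\in V$.

Fix $k$. For each choice $\omega=(y_i,n_i)_{i\le k}$ pick a point $z_\omega$ that traces a sequence \eqref{seq} beginning with these data, and put $\ell(\omega)=n_1+\dots+n_k$. Then
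\[
\sum_\omega e^{-c\ell(\omega)}=\Big(\sum_{n\in\Lambda}|\Sigma_n|e^{-cn}\Big)^k\ge N^k.
\]
There are at most $kN$ values of $\ell(\omega)$, and at most $(M+1)^{2k}$ possibilities for the first $2k$ gaps. So there is a set $\Omega$ of choices that share these gaps and the value $\ell$, with
\[
|\Omega|\ge\frac{e^{c\ell}N^k}{kN(M+1)^{2k}}.
\]

We claim that the points $z_\omega$, $\omega\in\Omega$, are $(T,\epsilon)$-separated for $T=\ell+k(2M+1)$. Let $i$ be the first index at which $\omega$ and $\omega'$ differ. Their $i$-th runs start at the same time. If $n_i=n_i'$, then $y_i\ne y_i'$ and the orbits separate during this run. If $n_i<n_i'$, then $n_i'>n_i+M$. So the orbit of $z_\omega$ comes $\epsilon$-close to $x_*$ while that of $z_{\omega'}$ is still $\epsilon$-close to $Y$. This proves the claim. Now
\[
\log|\Omega|\ge cT+k\log\frac{N}{(M+1)^2e^{c(2M+1)}}-\log(kN),
\]
and $T/k$ is bounded independently of $k$. Letting $k\to\infty$ gives $\htop(V)>c$.

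\emph{Step 2. Construction of $W$.}

Adding to $\kappa$ a small proportion of a measure in $\MME(V)$ we obtain $\kappa'\in\cM(V)$ with $\rho(\kappa',\kappa)<\eta/5$ and $h(\kappa')>c$. By the law of large numbers applied to $\tau_{\kappa'}$, there are ergodic $\nu_1,\dots,\nu_q\in\cM(V)$ whose average $\bar\nu$ satisfies $\rho(\bar\nu,\kappa)<\eta/5$ and $h(\bar\nu)>c+2\delta$ for some $\delta\in(0,\eta/10)$. Choose $L\ge N$ so large that
\[
\frac{\Gamma+M}L<\frac\eta{10},\qquad\frac{L(c+\delta)-\log(M+1)}{L+M}>c,
\]
and that Lemma \ref{lem:count}(b) provides $(L,3\epsilon)$-separated sets $\Sigma^1,\dots,\Sigma^q\subset V$ for $\nu_1,\dots,\nu_q$ and $\delta$. Extend the notation by $\Sigma^{i+q}=\Sigma^i$.

Let $z$ trace a sequence $(x_i,L)$ with $x_i\in\Sigma^i$. Any $N$ consecutive times meet at most two segments and one gap. Since $x_i\in V$ and $\psi$ is $1$-Lipschitz, \eqref{sum} gives $S_N\psi(f^kz)\le A$ for all $k$. The empirical measure of $z$ over $q$ consecutive segments and the gaps that follow them is within $\delta+(\Gamma+M)/L<\eta/5$ of $\bar\nu$. Any time interval is a union of such blocks and of at most $2q(L+M)$ other times. Hence there is $R\in\bN$ such that every such $z$ lies in the subsystem
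\[
W=\{x:\ S_N\psi(f^kx)\le A\ \text{ and }\ \rho(\cE_R(f^kx),\kappa)\le\eta/2\ \text{ for all }k\ge0\}.
\]
Every $\mu\in\cM(W)$ equals $\int\cE_R(x)\,d\mu(x)$, so $\rho(\mu,\kappa)\le\eta/2$.

There are at least $e^{kqL(c+\delta)}$ choices of $x_1,\dots,x_{kq}$. Pick a tracing point for each of them. A fraction at least $(M+1)^{-kq}$ of these points share their first $kq$ gaps, and those are $(kq(L+M),\epsilon)$-separated. By the choice of $L$ we conclude that $\htop(W)>c$.
\end{proof}

\begin{theorem}\label{thm3}
Let $f$ be expansive with specification.
\begin{enumerate}
\item[(a)] If $\varphi$ is H\"older continuous, then $GS(\varphi)$ is a continuum in $\MME(Y)$ for some subsystem $Y$.
\item[(b)] If $Y$ is a subsystem and $K\subset\MME(Y)$ is a continuum, then there is a Lipschitz potential $\varphi$ that vanishes on $Y$, has $\cM(Y)$ as its set of maximizing measures, and satisfies $GS(\varphi)=K$. One can instead take $\varphi$ of class $C^\infty$ if $X$ lies in a smooth manifold, and with any prescribed modulus of continuity if $X$ is a subshift.
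\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (a), following \cite{Mo}. Assume $\max_\mu\mu(\varphi)=0$. By \eqref{hyp} there is $b_0$ such that $d_n(x,y)\le\epsilon_0$ implies $|S_n\varphi(x)-S_n\varphi(y)|\le b_0$. Let $M$ correspond to $\epsilon_0$ and put $b=b_0+M\|\varphi\|_\infty$. Then $S_n\varphi(x)\le b$ for all $n$ and $x$. Otherwise the empirical measures of a point tracing $(x,n),(x,n),\dots$ would accumulate on a measure with $\mu(\varphi)>0$.

Thus $u=\sup_{n\ge0}S_n\varphi$ takes values in $[0,b]$ and satisfies $u\ge\varphi+u\circ f$. Equality holds almost everywhere for every maximizing measure. So every maximizing measure is carried by the subsystem
\[
Y=\{x:S_n\varphi(f^kx)\ge-b\text{ for all }n,k\ge0\}.
\]
Conversely, every measure in $\cM(Y)$ is maximizing. Now (a) follows from Lemma \ref{lem:basic}(a) and Theorem \ref{thm1}.

Next we prove (b). If $Y=X$, then $K$ consists of the unique measure of maximal entropy and we take $\varphi=0$. Let $Y\ne X$, put $c=\htop(Y)$, and let $(\kappa_n)$ be a tour of $K$. By Proposition \ref{prop1} there are subsystems $W_n$ with
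\[
c_n:=\htop(W_n)>c,\qquad\cM(W_n)\subset B(\kappa_n,\eta_n),\qquad S_n\psi\le A\ \text{ on }W_n.
\]
Since $h$ is upper semi-continuous and $h(\kappa_n)=c$, we can choose $\eta_n<1/n$ inductively so that $(c_n)$ is strictly decreasing. Define
\[
Z_\infty=\Big\{x:\sum_{j\ge0}\psi(f^jx)\le A\Big\},\qquad Z_n=Z_\infty\cup\bigcup_{k\ge n}W_k.
\]
The subsystem $Z_\infty$ contains $Y$ and $\Acc_nW_n$, and $\cM(Z_\infty)=\cM(Y)$. Hence the $Z_n$ are decreasing subsystems with intersection $Z_\infty$. Every ergodic measure on $Z_n$ is carried by $Y$ or by some $W_k$ with $k\ge n$. So $\htop(Z_n)=c_n$, and
\begin{equation}\label{top}
\nu\in\cM(Z_n)\text{ ergodic},\ h(\nu)\ge c_{n+1}\quad\Longrightarrow\quad\nu\in D_n:=\cM(W_n\cup W_{n+1}).
\end{equation}

Let $u_n:X\to[0,1]$ be any continuous function with zero set $Z_n$. For $s\ge0$ put
\[
Q_n(s)=\max_{\nu\in\cM(Z_n)}\big(h(\nu)-s\nu(u_{n+1})\big).
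\]
The function $Q_n$ is continuous, and $Q_n\ge c_{n+1}$ because $W_{n+1}\subset Z_{n+1}$. We claim that there is $\delta_n>0$ such that for all $\mu\in\cM$ and all $s\ge0$,
\begin{equation}\label{stab}
\mu(u_n)\le\delta_n\ \text{ and }\ h(\mu)-s\mu(u_{n+1})\ge Q_n(s)-\delta_n\quad\Longrightarrow\quad\mu\in B(D_n,1/n).
\end{equation}
If not, take counterexamples $(\mu_j,s_j)$ for $\delta_n=1/j$, and pass to a subsequence with $\mu_j\to\mu$ and $s_j\to s\in[0,\infty]$. Then $\mu\in\cM(Z_n)\setminus D_n$. If $s<\infty$, then $\mu$ attains the maximum $Q_n(s)$, and so do almost all of its ergodic components. If $s=\infty$, then $\mu(u_{n+1})=0$ and $h(\mu)\ge c_{n+1}$, so $\mu\in\MME(Z_{n+1})$. In both cases almost all ergodic components of $\mu$ have entropy at least $c_{n+1}$. By \eqref{top} we get $\mu\in D_n$, a contradiction.

We may assume $1\ge\delta_1\ge\delta_2\ge\cdots$. Put $H=\htop(f)+1$, take any numbers $a_n>0$ with $a_{n+1}\le a_n\delta_n^2/(2H)$, and define
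\[
\varphi=-\sum_{n\ge1}a_nu_n,\qquad T_n=\frac H{a_n\delta_n}.
\]
Then $\varphi\le0$ has zero set $Z_\infty$, so its set of maximizing measures is $\cM(Y)$. The numbers $T_n$ increase to infinity. Let $t\in[T_n,T_{n+1}]$, $\mu\in ES(t\varphi)$ and $s=ta_{n+1}$. The functions $u_1,\dots,u_n$ vanish on $Z_n$, and
\[
t\sum_{k\ge n+2}a_k\le2a_{n+2}T_{n+1}\le\delta_{n+1}\le\delta_n.
\]
Comparing $\mu$ with the measures on $Z_n$ we obtain
\[
h(\mu)-ta_n\mu(u_n)-s\mu(u_{n+1})\ge h(\mu)+t\mu(\varphi)\ge Q_n(s)-\delta_n\ge-1.
\]
In particular $\mu(u_n)\le H/(ta_n)\le\delta_n$, and \eqref{stab} gives $\mu\in B(D_n,1/n)$. Therefore
\[
ES(t\varphi)\subset B\big(\kappa_n,\ 2/n+\rho(\kappa_n,\kappa_{n+1})\big)\qquad\text{for all }t\in[T_n,T_{n+1}].
\]
Since $(\kappa_n)$ is a tour of $K$, this shows that $GS(\varphi)=K$.

It remains to choose the $u_n$. The choice $u_n=\dist(\cdot,Z_n)$ makes $\varphi$ Lipschitz. On a manifold we take the $u_n$ smooth and compactly supported, and the $a_n$ so small that the series converges in $C^\infty$. On a subshift we take $u_n=\sum_k\epsilon_k\mathbf 1_{\{\dist(\cdot,Z_n)\ge2^{-k}\}}$. These indicator functions are locally constant, with range depending only on $k$. If $\sum a_n\le1$ and $\epsilon_k>0$ decreases fast enough, the variations of $\varphi$ are bounded by any given positive sequence.
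\end{proof}

\begin{corollary}\label{cor1}
Let $f$ be expansive with specification. Then $\mu\in\cM$ is the zero-temperature measure of a H\"older potential if and only if $h(\mu)=\htop(\supp\mu)$.
\end{corollary}
\begin{proof}
A measure in $\MME(Y)$ also lies in $\MME(\supp\mu)$. Apply Theorem \ref{thm3} with $K=\{\mu\}$.
\end{proof}

\begin{corollary}\label{cor2}
Let $f$ be the full shift on two symbols, let $m\ge2$ and $\alpha=(1,0,\dots,0)$. For every continuum $L\subset\bR^{m-1}$ there is a Lipschitz potential $\Phi:X\to\bR^m$ with $\rv(GS(\alpha))=\{0\}\times L$.
\end{corollary}
\begin{proof}
Choose a simplex in $\bR^{m-1}$ with vertices $w_1,\dots,w_m$ that contains $L$. Let $Y$ be a union of $m$ periodic orbits, and let $\Psi:X\to\bR^{m-1}$ be locally constant and equal to $w_i$ on the $i$-th orbit. Then $\mu\mapsto\mu(\Psi)$ maps $\cM(Y)=\MME(Y)$ homeomorphically onto the simplex. Apply Theorem \ref{thm3}(b) to the preimage of $L$, and put $\Phi=(\varphi,\Psi)$.
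\end{proof}

\section{Ground states in all directions}

In this section $f$ is entropy-dense and $h$ is not constant. We fix a compact convex set $C\subset\bR^m$ with non-empty interior, and write $S=S^{m-1}$ and $\sigma_C(v)=\max_{w\in C}v\cdot w$. We call a family $(L_\alpha)_{\alpha\in S}$ \emph{admissible} if each $L_\alpha$ is a continuum in $F_\alpha(C)$ and $\{\alpha:L_\alpha\subset U\}$ is an $\mathcal F_\sigma$-set for every open $U\subset\bR^m$.

We realize an admissible family first by the radial limit sets of a smooth map, then by those of the gradient of a convex function, and finally by a potential.

\begin{lemma}\label{lem:tree}
For every admissible family there is a bounded smooth map $\gamma:\bR^m\to\bR^m$ with $\Acc_t\{\gamma(t\alpha)\}=L_\alpha$ for all $\alpha\in S$.
\end{lemma}

\begin{proof}
For each finite union $U$ of rational open balls, write $\{\alpha:L_\alpha\subset U\}$ as a countable union of closed sets. This gives a sequence of pairs $(A_k,U_k)$, with $A_k$ closed and $U_k$ open, such that $L_\alpha\subset U_k$ for $\alpha\in A_k$. For every $\alpha$, every neighborhood of $L_\alpha$ contains some $U_k$ with $\alpha\in A_k$.

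Let $O_0(\alpha)$ be a fixed open ball containing $C$. If $\alpha\notin A_k$, put $O_k(\alpha)=O_{k-1}(\alpha)$. If $\alpha\in A_k$, let $O_k(\alpha)$ be the component of $O_{k-1}(\alpha)\cap U_k$ that contains $L_\alpha$. These sets are open, connected and decreasing, and $\bigcap_k\overline{O_k(\alpha)}=L_\alpha$.

The finite sequences $s_k(\alpha)=(O_0(\alpha),\dots,O_k(\alpha))$ are the vertices of a countable rooted tree, in which $s_{k+1}(\alpha)$ is a child of $s_k(\alpha)$. Let $\cT$ be this tree with edges of unit length, and let $\cT_s$ be the subtree spanned by $s$ and its descendants. For a vertex $s$ of depth $k$, let $O_s$ be its last entry and put $D_s=\{\alpha:s_k(\alpha)=s\}$. Each $D_s$ is an $\mathcal F_\sigma$-set. This follows by induction, since $S\setminus A_k$, $A_k$ and the sets $\{\alpha:L_\alpha\subset O\}$ with $O$ open are all $\mathcal F_\sigma$-sets.

Define $\pi:\cT\to\bR^m$ as follows. Send each vertex $s$ to a point of $O_s$. Send each edge from a vertex $s$ of depth $k$ to a child onto a path in $O_s$ that joins the images of the endpoints and passes within $2^{-k}$ of every point of $O_s$. Then $\pi(\cT_s)\subset O_s$.

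Write each $D_s$ as an increasing union of compact sets $K_n(s)$, with $K_n(s)=S$ for the root. We may assume that for each $n$ only finitely many $K_n(s)$ are non-empty. After intersecting over ancestors we may also assume that $K_n(s')\subset K_n(s)$ whenever $s'$ is a child of $s$. The vertices with $K_n(s)\ne\emptyset$ then span a finite subtree $\cT^n$. There is a continuous map $G_n:S\to\cT^n$ with $G_n(K_n(s))\subset\cT_s$ for all $s$. To construct it, work from the leaves to the root. The sets $K_n(s')$ for the children $s'$ of $s$ are disjoint compact subsets of $K_n(s)$. The map already defined on their union extends to a map $K_n(s)\to\cT^n\cap\cT_s$, because a finite tree is an absolute retract.

For $t\in[n,n+1]$ let $G(t,\alpha)$ move at constant speed along the geodesic from $G_n(\alpha)$ to $G_{n+1}(\alpha)$. Then $\gamma_0=\pi\circ G$ is bounded and continuous on $[1,\infty)\times S$. Fix $\alpha$. For every $k$ we have $G(t,\alpha)\in\cT_{s_k(\alpha)}$ for all large $t$, since subtrees are geodesically convex. Hence $\Acc_t\{\gamma_0(t,\alpha)\}\subset L_\alpha$. Moreover, for every $T$ the connected set $G([T,\infty),\alpha)$ contains the edge from $s_k(\alpha)$ to $s_{k+1}(\alpha)$ for all large $k$. By the choice of $\pi$ this gives the opposite inclusion.

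Finally, extend $t\alpha\mapsto\gamma_0(t,\alpha)$ continuously to the unit ball, and approximate the result by a smooth map with a bounded error that tends to zero at infinity.
\end{proof}

The next construction is a variant of Moreau's proximal regularization, in which the base point $\gamma(v)$ is allowed to move.

\begin{lemma}\label{lem:convex}
Suppose that $0$ is an interior point of $C$ and that $(L_\alpha)$ is admissible. Then there is a differentiable strictly convex function $P:\bR^m\to\bR$ such that $P(v)-\sigma_C(v)\to0$ as $|v|\to\infty$ and $\Acc_t\{\nabla P(t\alpha)\}=L_\alpha$ for all $\alpha\in S$.
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma \ref{lem:tree} and $r>0$ with $\sigma_C(v)\ge2r|v|$. Put $b(v)=r\sqrt{1+|v|^2}$. For a smooth function $\lambda:\bR^m\to(0,1]$ and $w\in C$ define
\[
q_w(v)=w\cdot v-\lambda(v)|w-\gamma(v)|^2,\qquad p_w=\log(e^{q_w}+e^b),\qquad P=\max_{w\in C}p_w.
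\]
With $\omega=e^{q_w}/(e^{q_w}+e^b)\in(0,1)$ we have
\begin{align*}
\nabla p_w&=\omega\nabla q_w+(1-\omega)\nabla b,\\
D^2p_w&=\omega D^2q_w+(1-\omega)D^2b+\omega(1-\omega)(\nabla q_w-\nabla b)(\nabla q_w-\nabla b)^{\sf T}.
\end{align*}
If $\lambda$ is replaced by $0$, then $D^2q_w=0$, and $D^2p_w$ is positive definite because $D^2b$ is. By compactness of $C$ there is a function $\delta>0$ on $\bR^m$, bounded away from zero on bounded sets, with the following property: $D^2p_w(v)$ is positive definite for all $w\in C$ whenever $\lambda$ and its derivatives of order at most two are bounded by $\delta(v)$ at $v$. Decreasing $\delta$, we may assume that $\delta\le1$ and that $\delta(v)(1+\|D\gamma(v)\|)\to0$ as $|v|\to\infty$. A positive $\lambda$ satisfying these bounds everywhere exists: take $\sum_i\epsilon_i\chi_i$, where $(\chi_i)$ is a locally finite smooth partition of unity with compact supports and the $\epsilon_i>0$ are small enough.

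With this choice every $p_w$ is strictly convex, and hence so is $P$. Since $q_w(v)$ is strictly concave in $w$, the maximum defining $P(v)$ is attained at a unique point $w(v)$. Therefore $P$ is differentiable, and $\nabla P(v)$ is the gradient of $p_w$ at $v$ for $w=w(v)$. As $|v|\to\infty$ we have $q_{w(v)}(v)-\sigma_C(v)\to0$ and $\sigma_C(v)-b(v)\to\infty$. Also $\nabla q_w(v)-w\to0$ uniformly in $w\in C$, and $\nabla b$ is bounded. It follows that
\[
P(v)-\sigma_C(v)\to0\qquad\text{and}\qquad\nabla P(v)-w(v)\to0.
\]

Let $v=t\alpha$ with $t>0$, and let $w'\in F_\alpha(C)$. From $q_{w(v)}(v)\ge q_{w'}(v)$ and $w(v)\cdot v\le w'\cdot v$ we get $|w(v)-\gamma(v)|\le|w'-\gamma(v)|$. Thus
\[
|w(t\alpha)-\gamma(t\alpha)|\le\dist(\gamma(t\alpha),F_\alpha(C)).
\]
The right-hand side tends to zero because $L_\alpha\subset F_\alpha(C)$. Hence $\nabla P(t\alpha)$ and $\gamma(t\alpha)$ have the same accumulation points.
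\end{proof}

To pass from $P$ to a potential we need a continuous family of ergodic measures with prescribed entropies. We obtain it by a category argument; compare \cite{Su} for single measures and \cite{HT} for paths.

\begin{lemma}\label{lem:embed}
Let $Z$ be a compact metric space and let $\theta:Z\to(\inf_{\cM}h,\htop(f))$ be continuous. Then there is a continuous injective map $\xi:Z\to\cM$ such that $\xi(z)$ is ergodic and $h(\xi(z))=\theta(z)$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Fix $\mu_\pm\in\cM$ with $h(\mu_-)<\min\theta$ and $h(\mu_+)>\max\theta$. Let $\cS$ be the set of continuous maps $\xi:Z\to\cM$ with $h\circ\xi=\theta$, equipped with the uniform metric. It contains a map with values in the segment $[\mu_-,\mu_+]$. In $C(Z,\cM)$ the condition $h\circ\xi\ge\theta$ is closed and the conditions $h\circ\xi<\theta+1/n$ are open. So $\cS$ is a non-empty $G_\delta$-subset of a complete metric space, and hence a Baire space.

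By subadditivity and the ergodic theorem,
\[
V(\mu):=\inf_n\int\rho(\cE_n(x),\mu)\,d\mu(x)=\int\rho(\nu,\mu)\,d\tau_\mu(\nu).
\]
Thus $V$ is upper semi-continuous and vanishes exactly at the ergodic measures. Let $\cS_n$ be the set of $\xi\in\cS$ such that $V\circ\xi<1/n$ and $\xi(z)\ne\xi(z')$ whenever $\dist(z,z')\ge1/n$. This set is open, and it suffices to show that it is dense.

Let $\xi\in\cS$ and $0<\eta<1/(4n)$. The measures $\mu_z^\pm=(1-\frac\eta2)\xi(z)+\frac\eta2\mu_\pm$ are non-ergodic and satisfy $h(\mu_z^-)<\theta(z)<h(\mu_z^+)$. Cover $Z$ by finitely many open sets $N_i$ of diameter less than $\eta$, with points $z_i\in N_i$, such that $\xi(N_i)\subset B(\xi(z_i),\eta)$ and
\[
h(\mu_{z_i}^-)<\inf_{N_i}\theta\le\sup_{N_i}\theta<h(\mu_{z_i}^+).
\]
By entropy-density we can replace the $\mu_{z_i}^\pm$ by ergodic measures $\nu_i^\pm\in B(\xi(z_i),\eta)$ that satisfy the same inequalities. There are infinitely many choices for each of them, so we may take them pairwise distinct. For $z\in N_i$ let $\xi_i(z)$ be the point of $[\nu_i^-,\nu_i^+]$ with entropy $\theta(z)$. Put $\xi'=\sum_i\chi_i\xi_i$, where $(\chi_i)$ is a partition of unity subordinate to $(N_i)$.

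Then $\xi'\in\cS$, and all ergodic components of $\xi'(z)$ lie in $B(\xi(z),2\eta)$. So $\xi'$ is within $2\eta$ of $\xi$, and $V\circ\xi'\le4\eta$. If $\xi'(z)=\xi'(z')$, these measures share an ergodic component, so $z$ and $z'$ lie in a common $N_i$. Thus $\xi'\in\cS_n$.
\end{proof}

\begin{proposition}\label{prop2}
Suppose that $0$ is an interior point of $C$. Let $P:\bR^m\to\bR$ be differentiable and strictly convex with $P(v)-\sigma_C(v)\to0$ as $|v|\to\infty$. Then there are $\beta>0$ and $\Phi\in C(X,\bR^m)$ with $\R(\Phi)=C$ such that, for all large $|v|$, the potential $\beta v\cdot\Phi$ has a unique equilibrium state, whose rotation vector is $\nabla P(v)$.
\end{proposition}

\begin{proof}
On each ray from the origin $P-\sigma_C$ is strictly convex and tends to zero, so $P>\sigma_C$. The function
\[
\Theta(w)=\inf_v\big(P(v)-v\cdot w\big),\qquad w\in C,
\]
is therefore non-negative, and $\Theta(0)>0$. It is concave and upper semi-continuous. It vanishes on $\partial C$, as one sees by taking $v=t\alpha$ with $w\in F_\alpha(C)$ and $t\to\infty$. Hence $\Theta$ is continuous on $C$. By definition,
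\begin{equation}\label{fen}
\Theta(w)+v\cdot w\le P(v),\quad\text{with equality if and only if }w=\nabla P(v).
\end{equation}
Since $P-\sigma_C$ is bounded, $\nabla P(v)\in C$. Convexity gives $v\cdot\nabla P(v)\ge P(v)-P(0)\ge\sigma_C(v)-P(0)$, so $\dist(\nabla P(v),\partial C)\le P(0)/|v|$. Thus $\Theta(\nabla P(v))\to0$ as $|v|\to\infty$.

Choose $\inf_{\cM}h<c<c'<\htop(f)$. Choose $\beta>0$ such that $\theta=c+\beta\Theta$ satisfies $\theta(0)>\htop(f)+1$. The compact set $Z=\{w\in C:\theta(w)\le c'\}$ contains $\partial C$, and it contains $\nabla P(v)$ for large $|v|$. Let $\xi:Z\to\cM$ be given by Lemma \ref{lem:embed}. Apply Lemma \ref{lem:face} with $F=\emptyset$, $Q=\xi(Z)$ and $a=\xi^{-1}$ to obtain $G$ and $\bar a$. Let $e$ be as in (S1), and define
\[
T(\mu)=\{w\in C:\theta(w)\ge h(\mu)+e(\mu)\}.
\]
These sets are closed and contain $0$, and the graph of $T$ is convex. If $w\in T(\mu)$ and $0<s<1$, then $\theta((1-s)w)>h(\mu)+e(\mu)$, so $(1-s)w\in T(\mu')$ for all $\mu'$ near $\mu$. Hence $T$ is lower semi-continuous. By Jensen's inequality $\bar a$ is a selection of $T$ on $G$.

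By (S3) and (S2) there is $\Phi\in C(X,\bR^m)$ with $\rv(\mu)\in T(\mu)$ for all $\mu$, and $\rv(\xi(w))=w$ for $w\in Z$. The convex set $\R(\Phi)$ lies in $C$ and contains $\partial C$, so it equals $C$. By \eqref{fen},
\[
h(\mu)+\beta v\cdot\rv(\mu)\le\theta(\rv(\mu))+\beta v\cdot\rv(\mu)-e(\mu)\le c+\beta P(v)-e(\mu).
\]
For large $|v|$ the measure $\xi(\nabla P(v))$ attains the value $c+\beta P(v)$. Any ergodic measure that attains this value lies in $G$, hence in $\xi(Z)$, and has rotation vector $\nabla P(v)$. So $\xi(\nabla P(v))$ is the only equilibrium state of $\beta v\cdot\Phi$.
\end{proof}

\begin{theorem}\label{thm4}
Let $f$ be entropy-dense with non-constant entropy map. A family $(L_\alpha)$ is admissible if and only if there is $\Phi\in C(X,\bR^m)$ such that $\R(\Phi)=C$, $\rv(GS(\alpha))=L_\alpha$ for all $\alpha$, and $ES(v\cdot\Phi)$ is a singleton for all large $|v|$.
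\end{theorem}

\begin{proof}
Adding a constant vector to $\Phi$ translates all rotation vectors and does not change the equilibrium states. So we may assume that $0$ is an interior point of $C$. For an admissible family, Lemma \ref{lem:convex} and Proposition \ref{prop2} then provide $\Phi$.

Conversely, let $\Phi$ be given. By Theorem \ref{thm1} and Lemma \ref{lem:basic}(a), each $L_\alpha$ is a continuum in $F_\alpha(C)$. Write an open set $U$ as a union of compact sets $U_k$, each contained in the interior of the next. Since the equilibrium states are eventually unique,
\begin{equation}\label{fsigma}
\{\alpha:L_\alpha\subset U\}=\bigcup_k\bigcap_{t\ge k}\{\alpha:\rv(ES(t\alpha\cdot\Phi))\cap U_k\ne\emptyset\}.
\end{equation}
The sets in braces on the right are closed, because $\varphi\mapsto ES(\varphi)$ has closed graph. So the family is admissible.
\end{proof}

\begin{corollary}\label{cor3}
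Let $f$ be as in Theorem \ref{thm4}. Say that a family $(L_\alpha)$ \emph{occurs} if there is $\Phi\in C(X,\bR^m)$ with $\R(\Phi)=C$ and $\rv(GS(\alpha))=L_\alpha$ for all $\alpha$.
\begin{enumerate}
\item[(a)] If $m=2$, then $(L_\alpha)$ occurs if and only if each $L_\alpha$ is a continuum in $F_\alpha(C)$.
\item[(b)] For any $m$, a family of singletons $L_\alpha=\{w(\alpha)\}$ occurs if and only if $w(\alpha)\in F_\alpha(C)$ for all $\alpha$ and the map $w$ is of Baire class one.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm1} and Lemma \ref{lem:basic}(a), a family that occurs consists of continua $L_\alpha\subset F_\alpha(C)$.

In the plane, $F_\alpha(C)$ is a single point for all but countably many $\alpha$. So for any family of continua $L_\alpha\subset F_\alpha(C)$, the set $\{\alpha:L_\alpha\subset U\}$ is the union of the open set $\{\alpha:F_\alpha(C)\subset U\}$ and a countable set. The family is therefore admissible, which proves (a).

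A map $w:S\to\bR^m$ is of Baire class one if and only if preimages of open sets are $\mathcal F_\sigma$-sets. So Theorem \ref{thm4} gives sufficiency in (b). Necessity follows from \eqref{fsigma}, which holds without uniqueness of equilibrium states when every $L_\alpha$ is a singleton.
\end{proof}

\end{document}
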